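# Optimal Control of Ring-Road Traffic Flow by Short-Range Nudging

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a ring-road on which the speed may be chosen freely between zero and the value given by a concave fundamental diagram. We show that one trajectory minimizes every convex functional of the density at every time, and that a decentralized nudging ("look-behind") law follows this trajectory. With sensing horizon $\zeta$ and gain $k$, the cost of the law exceeds that of the best centralized control by $O(\zeta+1/(k\zeta))$, uniformly in time and for arbitrarily large initial data of bounded variation. The law is globally exponentially stabilizing. As $\zeta\to0$ with $k=\zeta^{-2}$, it reaches uniform flow in the minimum possible time and with the minimum possible loss of travelled distance. A shock-free non-local law and a nearest-neighbour car-following law are also shown to be asymptotically optimal. In contrast, non-local laws without nudging have a linear decay rate of order at most $\zeta$, whatever their gain.

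## 1. Introduction

Non-local versions of the Lighthill-Whitham-Richards (LWR) model [20, 23] let the speed depend on the density in a neighbourhood of the vehicle. Human drivers react to the road ahead [3, 11]. Automated vehicles can also react to the road behind, an effect known as nudging or look-behind [19, 22]. Karafyllis, Theodosis and Papageorgiou [16] studied the law

$$v(t,x)=f\left(\int_x^{x+\eta}\omega(s-x)\rho(t,s)ds\right)g\left(\int_{x-\zeta}^{x}\tilde\omega(x-s)\rho(t,s)ds\right)\tag{1.1}$$

on a ring-road. They proposed to treat the choice of the nudging term as a feedback design problem, with stability and optimality among the objectives. They proved local exponential stability when the upstream horizon is the whole ring, and asked for global results. Later, Huang and Du [14] proved global exponential stability without nudging for a linear speed function and non-constant, non-increasing kernels. Lyapunov estimates for platoons behind a controlled leader were given in [10].

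These works concern the stability of particular laws. They do not say how well traffic can be smoothed at all, or how much of this performance survives when vehicles see only their surroundings. Related questions arise for variable speed limits, where stabilizing feedback laws [15], optimal tracking controls [8] and linear-quadratic designs [4] are available. For cell transmission models, convex formulations appear in [6], and conditions for the optimality of distributed ramp metering in [25].

Here we answer both questions for a ring-road with a concave fundamental diagram. The nudging law is compared with all speed controls satisfying $0\le v\le f(\rho)$, including discontinuous and open-loop controls that know the entire density profile. We prove that:

(i) a single trajectory minimizes all convex costs at all times, and its costs are given by an explicit formula (Theorem 3.2);

(ii) a static nudging law with a short horizon attains all these minima up to an explicit error, uniformly in time (Theorem 3.3);

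(iii) the same law is globally exponentially stabilizing and is asymptotically optimal in settling time and in throughput (Theorem 3.4);

(iv) asymptotic optimality also holds for a shock-free law and for a law that uses only the two adjacent gaps (Theorem 3.5).

Several ingredients have precedents. For constant $f$, statement (i) is, in Lagrangian coordinates, a periodic form of the universal minimality of the taut string and of its relation to the one-dimensional total variation flow (see [5, 17]). Our value function is a periodic truncated variation [21] with a level-dependent threshold. Lemma 5.2 combines the moving-observer bound of traffic theory [7] with the stability of persistence barcodes (see [2]). The feedback has the pair-interaction form of [9] and resembles the non-local total variation flow [1]. Comparing the front and rear gaps is the idea of bilateral control [13]. Recovering optimality from a lower bound on the dissipation is in the spirit of [24]. To our knowledge, statement (i) under the density-dependent constraint and statements (ii)–(iv) are new.

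Section 2 introduces the control system and the nudging laws. Section 3 states the main results, and Section 4 works out an example. The proofs are in Section 5, followed by concluding remarks in Section 6. Well-posedness is proved in the Appendix.

**Notation.**

* The ring has length 1. Densities, speeds and flows are 1-periodic in $x$. Integrals without limits, the norms $\|\cdot\|_p$ and the total variation $TV$ are taken over one period.
* We write $\rho[t]=\rho(t,\cdot)$, $s^+=\max(s,0)$, $\operatorname{osc}G=\max G-\min G$ and $\sigma(s)=\min(1,s^+)$.
* $R>0$ is the maximal density. $\mathcal F$ is the set of convex functions $F\in C^2([0,R])$, and $\|F''\|=\max F''$.

## 2. Controlled and Non-Local Traffic Flow Models

Consider the control system

$$\rho_t+q_x=0,\qquad q=\rho v,\qquad \rho[0]=\rho_0,\tag{2.1}$$

$$0\le v\le f(\rho).\tag{2.2}$$

The input is the speed $v$, and $f(\rho)$ is the highest speed allowed at density $\rho$. The initial density is measurable with values in $[0,R]$, and its mean $\rho^*=\int\rho_0\,dx$ lies in $(0,R)$. The following assumption is in force throughout.

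**(A)** *The function $f:[0,R]\to[0,\infty)$ is Lipschitz, $f(0)>0$, and $Q(\rho):=\rho f(\rho)$ is concave.*

It follows that $f$ is non-increasing and that $Q>0$ on $(0,R)$. We set $Q_{\max}=\max Q$. The Greenshields, triangular and trapezoidal diagrams satisfy (A), as does a constant $f$. A constant lower speed limit $v_{\min}\le f(R)$, with $v_{\min}<f(0)$, reduces to (2.2) in the frame moving with speed $v_{\min}$.

**Definition 2.1:** *A trajectory is a bounded measurable weak solution $(\rho,q)$ of $\rho_t+q_x=0$, $\rho[0]=\rho_0$, with $0\le\rho\le R$ and $q\ge0$. It is admissible if $q\le Q(\rho)$ almost everywhere.*

Every trajectory has a Lipschitz potential $M$ with $M_x=\rho$, $M_t=-q$ and $M(0,0)=0$. This defines $\rho[t]$ for every $t\ge0$. Admissibility involves no regularity, entropy or information constraint. By (A), the admissible trajectories form a convex set.

We now define the feedback laws. Fix a horizon $\zeta\in(0,1/2]$ and a gain $k>0$. For an upstream density $a$ and a downstream density $b$, let

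$$\varphi_1(a,b)=1-\sigma(k(b-a)),\qquad \varphi_2(a,b)=f(b)\varphi_1(a,b).$$

Both functions are non-decreasing in $a$ and non-increasing in $b$. We average over all pairs of points that are less than $\zeta$ apart and lie on opposite sides of $x$:

$$(Z_\varphi\rho)(x)=\frac{2}{\zeta^2}\int_0^\zeta\int_{x-s}^{x}\varphi\big(\rho(\xi),\rho(\xi+s)\big)\,d\xi\,ds.\tag{2.3}$$

Our main law is

$$v=f(\rho)\,Z_{\varphi_1}\rho.\tag{N1}$$

A vehicle gives up speed to the extent that the road ahead is denser than the road behind. Since $0\le Z_{\varphi_1}\rho\le1$, the constraint (2.2) holds. At a uniform profile the flow takes its largest allowed value $Q(\rho^*)$.

The second law is purely non-local, like (1.1):

$$v=Z_{\varphi_2}\rho.\tag{N2}$$

For $k=0$ it reduces to the mean downstream speed model of [11] with a linear kernel.

The third law is microscopic. Let $N\ge2$ vehicles have positions $x_1<\dots<x_N<x_1+1$, with $x_{i+N}=x_i+1$. Put $\rho_i=\rho^*/(N(x_{i+1}-x_i))$, assume $\rho_i(0)\le R$, and set

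$$\dot x_i=\varphi_2(\rho_{i-1},\rho_i).\tag{N3}$$

The associated trajectory has density $\rho_i$ on $[x_i,x_{i+1})$, and its speed interpolates $\dot x_i$ and $\dot x_{i+1}$ linearly.

The closed-loop systems for (N1) and (N2) have the form

$$\rho_t+(H(\rho)z)_x=0,\qquad z=Z_\varphi\rho,\tag{2.4}$$

with $(H,\varphi)=(Q,\varphi_1)$ and $(H,\varphi)=(\mathrm{id},\varphi_2)$, respectively. The function $z$ is Lipschitz in $x$, with

$$z_x(x)=\frac2{\zeta^2}\int_0^\zeta\big[\varphi(\rho(x),\rho(x+s))-\varphi(\rho(x-s),\rho(x))\big]ds.\tag{2.5}$$

An *entropy solution* of (2.4) is a function $\rho\in C([0,\infty);L^1)\cap L^\infty_{loc}([0,\infty);BV)$ with values in $[0,R]$ such that, in distributions and for all $F\in\mathcal F$,

$$F(\rho)_t+(z\psi(\rho))_x+p(\rho)z_x\le0,\qquad \psi'=F'H',\quad p=F'H-\psi.\tag{2.6}$$

**Theorem 2.2:** *For $\rho_0\in BV$, system (2.4) has a unique entropy solution with $\rho[0]=\rho_0$. Under (N2), positive Lipschitz data remain Lipschitz for all times. System (N3) has a unique global solution. In all three cases, $\operatorname{ess\,inf}\rho_0\le\rho\le\operatorname{ess\,sup}\rho_0$.*

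## 3. Optimal Control by Nudging

We first show what cannot be done without nudging. Consider a look-ahead law whose linearization at $\rho^*$ is

$$v=f(\rho^*)+\int_0^\zeta w(s)\big(\rho(x+s)-\rho^*\big)ds,\qquad \int_0^\zeta w(s)ds=f'(\rho^*).\tag{3.1}$$

The second condition says that the law preserves the fundamental diagram. The kernel $w\in L^1(0,\zeta)$ may have any sign and any size.

**Proposition 3.1 (Slow Decay Without Nudging):** *Some non-constant Fourier mode of the linearization of (2.1), (3.1) has decay rate at most $2\pi^2\rho^*|f'(\rho^*)|/\lfloor1/\zeta\rfloor$.*

We next describe the best that any control can do. Fix a profile $\rho$ with mean $\rho^*$ and a level $r\in[0,R]$. A *chain* of length $n\ge1$ is a sequence

$$x_1\le y_1\le x_2\le\dots\le x_n\le y_n\le x_{n+1}=x_1+1.$$

It cuts the ring into $n$ "jams" and $n$ "gaps", whose sizes are

$$\alpha_i=\int_{x_i}^{y_i}(\rho-r)dx,\qquad \beta_i=\int_{y_i}^{x_{i+1}}(r-\rho)dx.$$

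For $c\ge0$, define

$$J(\rho,r,c)=\Big(\sup_{\text{chains}}\Big[\min\Big(\sum_i\alpha_i,\sum_i\beta_i\Big)-nc\Big]\Big)^+,$$

$$E(\rho,r)=\min\Big(\int(\rho-r)^+dx,\int(r-\rho)^+dx\Big).$$

Since $E(\rho,r)=\int(\rho-r)^+dx-(\rho^*-r)^+$, Taylor's formula gives

$$\int F(\rho)dx=F(\rho^*)+\int_0^RF''(r)E(\rho,r)dr,\qquad F\in\mathcal F.\tag{3.2}$$

Finally, let

$$G_0(x)=\int_0^x(\rho_0(s)-\rho^*)ds,\qquad T^*=\frac{\operatorname{osc}G_0}{Q(\rho^*)}.$$

**Theorem 3.2 (One Trajectory Is Optimal for All Convex Costs):** *For every $\rho_0$ there is an admissible trajectory, with uniquely determined density $\rho^{opt}$, such that*

$$\int F(\rho^{opt}(t,x))dx\le\int F(\rho(t,x))dx$$

*for all admissible trajectories $\rho$, all $t\ge0$ and all continuous convex $F$. It satisfies*

$$E(\rho^{opt}[t],r)=J(\rho_0,r,tQ(r)),\qquad t\ge0,\ 0<r<R.\tag{3.3}$$

*Moreover, $\rho^{opt}[t]\equiv\rho^*$ for $t\ge T^*$, and no admissible trajectory is uniform before time $T^*$.*

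The next theorem is our main result.

**Theorem 3.3 (Short-Range Nudging Attains the Centralized Optimum):** *Let $\rho_0\in BV$, let $\rho$ be the solution under (N1), and set*

$$\Delta=\frac R2\Big(3\zeta\,TV(\rho_0)+\frac1{k\zeta}\Big).$$

*Then, for all $t\ge0$ and all $F\in\mathcal F$,*

$$0\le\int F(\rho[t])dx-\int F(\rho^{opt}[t])dx\le\|F''\|\,\Delta,\tag{3.4}$$

$$\|\rho[t]-\rho^{opt}[t]\|_2^2\le4\Delta.\tag{3.5}$$

**Remarks: (i)** The law does not depend on $F$, $t$, $\rho_0$ or $\rho^*$, and $\Delta$ does not depend on $f$. Vacuum and fully jammed regions are allowed. For $k=\zeta^{-2}$ we have $\Delta=O(\zeta)$.

**(ii)** The order $\zeta$ cannot be improved for (N1). Take $f\equiv1$ and $R=2$. Let $\rho_0$ equal $0$ on $(0,\zeta)$, $2$ on $(\zeta,2\zeta)$ and $1$ elsewhere. Then $TV(\rho_0)=4$ and $T^*=\zeta$. By (2.5), $|v_x|\le2/\zeta$, so the empty interval still has length at least $e^{-2}\zeta$ at time $T^*$. Hence $\|\rho[T^*]-\rho^{opt}[T^*]\|_2^2\ge e^{-2}\zeta$ for every $k$.

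To measure throughput, let

$$\Lambda(t)=\int_0^t\Big(Q(\rho^*)-\int q(\tau,x)dx\Big)d\tau,\qquad \Lambda^*=\max G_0-\int G_0\,dx.$$

Thus $\Lambda(t)$ is the total travelled distance lost in comparison with uniform flow at full speed. By Jensen's inequality, $\Lambda$ is non-decreasing along admissible trajectories.

**Theorem 3.4 (Global Stabilization, Settling Time and Throughput):** *Let $\rho_0\in BV$, $\varepsilon=\zeta+1/(k\zeta)$ and $y(t)=\|\rho[t]-\rho^*\|_2$. There are constants $c,C>0$, depending only on $f$, $R$ and $\rho^*$, with the following properties.*

**(a)** *Under (N1) or (N2), for all $\zeta$ and $k$,*

$$y(t)\le y(0)\exp\Big(-\frac{ct}{R+\varepsilon}\Big),\qquad t\ge0,\tag{3.6}$$

$$y(t)\le\varepsilon\exp\Big(-\frac{c(t-T_1)}\varepsilon\Big),\qquad t\ge T_1:=T^*+\frac{y(T^*)}c.\tag{3.7}$$

*Under (N1), $T_1\le T^*+\sqrt{2\Delta}/c$.*

**(b)** *Every admissible trajectory with $y(t)\to0$ satisfies $\Lambda(\infty)\ge\Lambda^*$. Under (N1) with $\varepsilon\le1$,*

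$$\Lambda(\infty)\le\Lambda^*+C\big(\sqrt\Delta+\varepsilon\ln(2+k)\big).\tag{3.8}$$

**Remarks: (i)** For $k=\zeta^{-2}$, the uniform profile is reached with accuracy $2\zeta$ by time $T^*+O(\sqrt\zeta)$. After that, the deviation decays at a rate at least $c/(2\zeta)$. The rate in Proposition 3.1 is $O(\zeta)$.

**(ii)** Although (N1) slows vehicles down, for $k=\zeta^{-2}$ no stabilizing policy gains more than $O(\sqrt\zeta)$ over it in total travelled distance.

The trajectories generated by (N2) and (N3) need not satisfy (2.2) pointwise. They nevertheless approach the same optimum.

**Theorem 3.5 (Shock-Free and Nearest-Neighbour Nudging):** *Consider either (N2) with $\rho_0\in BV$ and $\varepsilon=\zeta+1/(k\zeta)$, or (N3) with its piecewise constant initial density $\rho_0$ and $\varepsilon=1/N+N/k$. There is a constant $C$, depending only on $f$ and $R$, such that for $\varepsilon\le1$, $t\ge0$ and $F\in\mathcal F$,*

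$$\Big|\int F(\rho[t])dx-\int F(\rho^{opt}[t])dx\Big|\le C\|F''\|(1+TV(\rho_0))\sqrt\varepsilon,$$

$$\|\rho[t]-\rho^{opt}[t]\|_2^2\le C(1+TV(\rho_0))\sqrt\varepsilon.$$

## 4. Illustrative Example

We use the congestion belt of [16]: $\rho_0=2.35$ on $[0.5,0.75]$ and $\rho_0=0.55$ elsewhere, so that $\rho^*=1$. To meet (A), we take $R=3$ and $f(\rho)=1-\rho/3$. Then $\operatorname{osc}G_0=0.3375$ and $T^*=0.50625$.

The supremum defining $J$ is attained by the chain with one jam. Hence (3.3) reads

$$E(\rho^{opt}[t],r)=\begin{cases}\big(0.25(2.35-r)-tQ(r)\big)^+,&r\ge1,\\ \big(0.75(r-0.55)-tQ(r)\big)^+,&r\le1.\end{cases}$$

For $0<t<T^*$, let $\rho_+(t)\in(1,2.35)$ and $\rho_-(t)\in(0.55,1)$ be the zeros of the two brackets. On $0.5<x<1.5$,

$$\rho^{opt}(t,x)=\max\Big(\rho_-(t),\ \min\Big(\rho_+(t),\ \frac32-\frac{3(x-0.75)}{2t}\Big)\Big).$$

The flow equals $Q(\rho^{opt})$ in the rarefaction fan, is affine on each plateau, and vanishes at $x=0.5$. Direct substitution shows that this trajectory is admissible and satisfies (3.3).

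Thus the head of the jam is released at full speed while its tail waits, and the road is exactly uniform at time $T^*$. The uncontrolled LWR solution still has peak density $0.55+\sqrt{1.35/T^*}\approx2.18$ at that time. For (N1) with $k=\zeta^{-2}$, Theorem 3.3 holds with $\Delta=17.7\,\zeta$.

## 5. Proofs of Main Results

The argument has two parts. No control can shrink a jam or a gap of level $r$ faster than at rate $Q(r)$, which bounds from below the number of jams present at each time. Nudging, on the other hand, decreases $E(\cdot,r)$ at a rate of almost $Q(r)$ per jam present. Together these facts force the closed-loop cost to be almost minimal.

For $c\ge0$, let $n(\rho,r,c)\in\{0,1,\dots,\infty\}$ be the supremum of the lengths of the chains with $\alpha_i,\beta_i>c$ for all $i$. It is $0$ if there is no such chain. Along a trajectory, $n(\rho[t],r,c)$ is lower semicontinuous in $(t,r)$, hence measurable.

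**Lemma 5.1:** *Write $J(c)=J(\rho,r,c)$.*

**(a)** *$J$ is convex, non-increasing and continuous on $[0,\infty)$, and $J(0)=E(\rho,r)$. Moreover,*

$$|J(\rho,r,c)-J(\tilde\rho,\tilde r,c)|\le\|\rho-\tilde\rho\|_1+|r-\tilde r|.$$

**(b)** *If $c>0$ and $J(c)>0$, then the supremum is attained by a chain with $\alpha_i,\beta_i\ge c$ for all $i$.*

**(c)** *For $0\le c\le c'$, we have $J(c)-J(c')\le\int_c^{c'}n(\rho,r,s)ds$.*

**(d)** *If $\rho\in BV$, there is a function $\nu\ge0$ with $\int_0^R\nu(r)dr=TV(\rho)/2$ such that $J(c')-J(c'+c)\le c\,\nu(r)$ for almost every $r$ and all $c,c'\ge0$.*

**Proof:** (a) Every chain satisfies $\sum\alpha_i-\sum\beta_i=\rho^*-r$, and therefore

$$\min\Big(\sum\alpha_i,\sum\beta_i\Big)=\sum\alpha_i-(\rho^*-r)^+.\tag{5.1}$$

Approximating $\{\rho>r\}$ by finite unions of arcs gives $J(0)=E(\rho,r)$. The function $J$ is a finite supremum-valued envelope of non-increasing affine functions of $c$, so it is convex, non-increasing and lower semicontinuous. Hence it is continuous, also at $0$. The last inequality holds for each of the sums $\sum\alpha_i$, $\sum\beta_i$, and so for $J$.

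(b) Chains with $n>R/c$ have negative value, so a maximizer exists by compactness. If $n=1$, then $\min(\alpha_1,\beta_1)=c+J(c)>c$. Suppose that $n\ge2$ and $\alpha_i<c$. Deleting $x_i$ and $y_i$ lowers both sums by $\alpha_i$ and lowers $n$ by one. This increases the value, which is a contradiction. If $\beta_i<c$, delete $y_i$ and $x_{i+1}$ instead, relabelling cyclically.

(c) Let $s>0$ and $J(s)>0$, and let the chain in (b) have length $m$. Then $J(s+h)\ge J(s)-mh$ for $h>0$. Also, $m\le n(\rho,r,s')$ for every $s'<s$. The monotone function $n(\rho,r,\cdot)$ is continuous almost everywhere, so $-J'(s)\le n(\rho,r,s)$ for almost every such $s$. Where $J(s)=0$, the right derivative vanishes. Integration gives (c).

(d) By the coarea formula, for almost every $r$ the set $\{\rho>r\}$ is, up to a null set, a union of $\nu(r)$ arcs, and $2\int\nu\,dr=TV(\rho)$. Here $\nu(r)=0$ if the set is empty or is the whole ring, in which case $J\equiv0$. Otherwise, the chain formed by these arcs gives $J(c)\ge J(0)-c\,\nu(r)$. By convexity, $J(c')-J(c'+c)\le J(0)-J(c)$. ◁

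The next lemma allows a small violation of (2.2), which is needed for (N2) and (N3).

**Lemma 5.2:** *Let $(\rho,q)$ be a trajectory and let $T>0$. Put*

$$D=\int_0^T\!\!\int(q-Q(\rho))^+dx\,dt,\qquad \kappa=2\sqrt{RD}.$$

*Then, for $t\in[0,T]$, $r\in(0,R)$ and $c\ge0$,*

$$n(\rho[t],r,c)\ge n(\rho_0,r,c+\kappa+tQ(r)),\tag{5.2}$$

$$E(\rho[t],r)\ge J(\rho_0,r,\kappa+tQ(r)).\tag{5.3}$$

**Proof:** Let $G(\tau,x)=M(\tau,x)-rx$. For a chain of $\rho[\tau]$,

$$\alpha_i=G(\tau,y_i)-G(\tau,x_i),\qquad \beta_i=G(\tau,y_i)-G(\tau,x_{i+1}).$$

Since $q\ge0$, the function $G$ is non-increasing in $\tau$.

Let $\lambda$ be a supergradient of $Q$ at $r$, and let $e=(q-Q(\rho))^+$. Almost everywhere,

$$G_\tau+\lambda G_x=-q+\lambda(\rho-r)\ge-Q(r)-e.$$

Set $\bar e(y)=\int_0^Te(\tau,y+\lambda\tau)d\tau$, so that $\int\bar e\,dy=D$. For almost every $y$,

$$G(\tau,y+\lambda\tau)\ge G(0,y)-\tau Q(r)-\bar e(y),\qquad0\le\tau\le T.\tag{5.4}$$

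If $D=0$, then by continuity (5.4) holds for every $y$, without the last term.

Take a chain of $\rho_0$ with $\alpha_i,\beta_i>\kappa+tQ(r)$ for all $i$. If $D=0$, let $y_i'=y_i$. Otherwise let $\ell=\sqrt{D/R}$, and note that $\ell<1$ because $2R\ell=\kappa<\alpha_i\le R$. Choose $y_i'\in[y_i,y_i+\ell]$ at which (5.4) holds and $\bar e(y_i')\le D/\ell$.

Follow the path from $(0,y_i)$ to $(0,y_i')$ and then along the line $(\tau,y_i'+\lambda\tau)$ up to $\tau=t$. Since $|G_x|\le R$ and $R\ell+D/\ell=\kappa$, along this path we have

$$G\ge G(0,y_i)-\kappa-tQ(r)>\max\big(G(0,x_i),G(0,x_{i+1})\big).$$

Because $G$ is non-increasing in $\tau$, the path cannot meet the lines $x=x_i$ and $x=x_{i+1}$. Hence the points $x_i$ and $y_i'+\lambda t$ form a chain of $\rho[t]$ of the same length. Each of its sizes is at least the original size minus $\kappa+tQ(r)$. This proves (5.2).

Now let $c'>\kappa+tQ(r)$ with $J(\rho_0,r,c')>0$. Apply the construction to the chain given by Lemma 5.1(b) at $c'$. It yields

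$$E(\rho[t],r)=J(\rho[t],r,0)\ge J(\rho_0,r,c').$$

This inequality is trivial when $J(\rho_0,r,c')=0$. Letting $c'\downarrow\kappa+tQ(r)$ gives (5.3). ◁

For a function $g(a,b)$ of two densities, write

$$\langle g\rangle=\frac2{\zeta^2}\int_0^\zeta\!\!\int g(\rho(x),\rho(x+s))dx\,ds\quad\text{for (N1), (N2)},\qquad \langle g\rangle=\sum_{i=1}^Ng(\rho_{i-1},\rho_i)\quad\text{for (N3)}.$$

Set $\mu=\langle1\rangle$. Thus $\mu=2/\zeta$ for (N1) and (N2), and $\mu=N$ for (N3). Let $c_0=3R\zeta$ in the first two cases and $c_0=0$ in the third. By periodicity, $\langle P(b)-P(a)\rangle=0$ for every continuous function $P$.

The following lemma is related to the rearrangement inequality of Garsia and Rodemich [12]. We give a direct proof.

**Lemma 5.3:** *For every profile $\rho$ and every level $r$, we have $\langle\mathbf 1_{\{a\le r<b\}}\rangle\ge n(\rho,r,c_0)$.*

**Proof:** For (N3), the left side counts the upcrossings of the level $r$. Each jam of positive size contains a cell with $\rho_i>r$, and each gap of positive size contains a cell with $\rho_i<r$. The claim follows.

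In the other cases, let $\chi$ be the indicator of $S=\{\rho>r\}$, and let $m(x)=\int_x^{x+\zeta}\chi(s)ds$. Then

$$\zeta^2\langle\mathbf 1_{\{a\le r<b\}}\rangle=2\int(1-\chi)m\,dx.$$

Since $\int m\,dx=\zeta\int\chi\,dx$, we have $\int(1-\chi)m\,dx=\int\chi(\zeta-m)dx$. Also $\int(\zeta/2-m)m'dx=0$. Therefore

$$\zeta^2\langle\mathbf 1_{\{a\le r<b\}}\rangle=\int h\,dx,\qquad h=(1-\chi)m+\chi(\zeta-m)+(\zeta/2-m)m'.$$

Using $m'(x)=\chi(x+\zeta)-\chi(x)$, we find that, almost everywhere,

$$h=\begin{cases}\zeta/2&\text{where }m'\ne0,\\ \zeta-m&\text{where }m'=0,\ \chi=1,\\ m&\text{where }m'=0,\ \chi=0.\end{cases}$$

In particular, $h\ge0$.

Take a chain of length $n$ with all sizes greater than $3R\zeta$. Each jam contains a subset of $S$ of measure at least $3\zeta$. Each gap contains a subset of the complement of $S$ of measure at least $3\zeta$. Cut each of these $2n$ arcs at a point that halves that measure. The cut points divide the ring into $2n$ intervals $I$, each with $|I\cap S|\ge3\zeta/2$ and $|I\setminus S|\ge3\zeta/2$.

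It suffices to show that $\int_Ih\,dx\ge\zeta^2/2$. Let

$$\ell=|I\cap\{m'\ne0\}|=\int_I|m'|dx\ge\max_Im-\min_Im.$$

If $\ell\ge\zeta$, the claim is immediate. Otherwise, the second and third cases in the formula for $h$ each occur on a subset of $I$ of measure at least $\zeta/2$. Hence

$$\int_Ih\,dx\ge\frac\zeta2\Big[\big(\max_Im-\min_Im\big)+\big(\zeta-\max_Im\big)+\min_Im\Big]=\frac{\zeta^2}2.$$

The proof is complete. ◁

**Lemma 5.4:** *Let $F\in\mathcal F$ and $P'=F''Q$. Under each of the three laws, for $0\le s\le t$,*

$$\int F(\rho[t])dx+\int_s^t\big\langle\sigma(k(b-a))\,(P(b)-P(a))\big\rangle d\tau\le\int F(\rho[s])dx.\tag{5.5}$$

*In particular, $\int F(\rho[t])dx$ is non-increasing in $t$.*

**Proof:** The function $p$ in (2.6) satisfies $p'=F''H$. Integrate (2.6) over the ring, insert (2.5), and shift $x$ in the second term of (2.5). This gives, in distributions,

$$\frac d{dt}\int F(\rho)dx\le-\int p(\rho)z_xdx=\big\langle\varphi(a,b)(p(b)-p(a))\big\rangle.\tag{5.6}$$

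Under (N3), let $p(r)=rF'(r)-F(r)$, so that $p'(r)=rF''(r)$. Differentiating $\sum_iF(\rho_i)(x_{i+1}-x_i)$ gives

$$\frac d{dt}\int F(\rho)dx=-\sum_ip(\rho_i)(\dot x_{i+1}-\dot x_i)=\sum_i\dot x_i\big(p(\rho_i)-p(\rho_{i-1})\big).$$

Thus (5.6) holds with $\varphi=\varphi_2$.

For (N1), we have $p'=P'$. For (N2) and (N3), the monotonicity of $f$ gives, for either order of $a$ and $b$,

$$f(b)(p(b)-p(a))=\int_a^bf(b)\,rF''(r)dr\le P(b)-P(a).$$

In all cases, the right side of (5.6) is therefore at most $\langle(1-\sigma(k(b-a)))(P(b)-P(a))\rangle$. Since $\langle P(b)-P(a)\rangle=0$, inequality (5.5) follows. Its integrand is non-negative, because $P$ is non-decreasing. ◁

For $F\in\mathcal F$, define

$$V_F(t)=F(\rho^*)+\int_0^RF''(r)J(\rho_0,r,tQ(r))dr.$$

By (3.2) and (5.3), every admissible trajectory satisfies

$$\int F(\rho[t])dx\ge V_F(t).\tag{5.7}$$

The next lemma gives the matching upper bound.

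**Lemma 5.5:** *Let $\rho_0\in BV$ and $F\in\mathcal F$. Under each of the three laws, with $T$ and $\kappa$ as in Lemma 5.2 and $t\in[0,T]$,*

$$\int F(\rho[t])dx\le V_F(t)+\|F''\|\Big(\frac{c_0+\kappa}2TV(\rho_0)+\frac{\mu Q_{\max}t}{4k}\Big).\tag{5.8}$$

**Proof:** We have $(1-\sigma(ks))s^+\le1/(4k)$ and $0\le P'\le\|F''\|Q_{\max}$. Hence

$$\sigma(k(b-a))(P(b)-P(a))\ge(P(b)-P(a))^+-\frac{\|F''\|Q_{\max}}{4k}.\tag{5.9}$$

Let $c_1=c_0+\kappa$. By Lemma 5.3 and (5.2), at time $\tau\le T$,

$$\langle(P(b)-P(a))^+\rangle=\int_0^RF''(r)Q(r)\langle\mathbf 1_{\{a\le r<b\}}\rangle dr\ge\int_0^RF''(r)Q(r)\,n(\rho_0,r,c_1+\tau Q(r))dr.$$

Write $J_r(c)=J(\rho_0,r,c)$. Lemma 5.1(c) and the monotonicity of $J_r$ give

$$\int_0^tQ(r)\,n(\rho_0,r,c_1+\tau Q(r))d\tau\ge J_r(c_1)-J_r(c_1+tQ(r))\ge J_r(c_1)-J_r(tQ(r)).$$

Insert these estimates in (5.5) with $s=0$, and use (3.2) for $\rho_0$. We obtain

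$$\int F(\rho[t])dx\le V_F(t)+\int_0^RF''(r)\big(J_r(0)-J_r(c_1)\big)dr+\|F''\|\frac{\mu Q_{\max}t}{4k}.$$

Lemma 5.1(d) now gives (5.8). ◁

**Proof of Theorem 3.2:** Mollify $\rho_0$ to obtain $\rho_0^j\in BV$ with mean $\rho^*$ and $\rho_0^j\to\rho_0$ in $L^1$. Choose $\zeta_j$ and $k_j$ such that $\zeta_jTV(\rho_0^j)+1/(k_j\zeta_j)\to0$. Let $(\rho^j,q^j)$ be the corresponding trajectories under (N1). They are admissible, so $\kappa=0$.

Their potentials are uniformly Lipschitz. Along a subsequence, the potentials therefore converge locally uniformly. Then $(\rho^j,q^j)$ converges weakly-$*$ to a trajectory $(\rho^{opt},q^{opt})$ starting at $\rho_0$, and $\rho^j[t]\rightharpoonup\rho^{opt}[t]$ for every $t$. The limit is admissible, because the set $\{(\rho,q):0\le\rho\le R,\ 0\le q\le Q(\rho)\}$ is closed and convex.

Weak lower semicontinuity, (5.8) and Lemma 5.1(a) give $\int F(\rho^{opt}[t])dx\le V_F(t)$. Together with (5.7), this yields

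$$\int F(\rho^{opt}[t])dx=V_F(t)\le\int F(\rho[t])dx\tag{5.10}$$

for every admissible trajectory $\rho$ and every $F\in\mathcal F$. Continuous convex functions are uniform limits of functions in $\mathcal F$, so the inequality extends to them. Uniqueness of $\rho^{opt}$ follows from the convexity of the admissible set and the strict convexity of $F(r)=r^2$.

By (5.3), the difference of the two sides of (3.3) is non-negative. It is continuous in $r$ by Lemma 5.1(a). Its integral over $(0,R)$ vanishes by (3.2) and (5.10) with $F(r)=r^2$. This proves (3.3).

At the level $r=\rho^*$, every chain of $\rho_0$ has $\alpha_i\le\operatorname{osc}G_0$, and equality holds for some chain of length one. By (5.1), $J(\rho_0,\rho^*,c)=0$ if and only if $c\ge\operatorname{osc}G_0$. Also, $E(\rho,\rho^*)=\frac12\|\rho-\rho^*\|_1$. The assertions about $T^*$ follow from (3.3) and (5.3). ◁

**Proof of Theorem 3.3:** The bounds $0\le\rho\le R$ and the concavity of $Q\ge0$ give

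$$E(\rho,r)\le\min(r,R-r)\le\frac{R\,Q(r)}{Q_{\max}}.\tag{5.11}$$

Since $\operatorname{osc}G_0\le E(\rho_0,\rho^*)$, it follows that

$$Q_{\max}T^*\le R.\tag{5.12}$$

For $t\le T^*$, estimate (3.4) follows from (5.8), (5.10) and (5.12), with $\kappa=0$, $c_0=3R\zeta$ and $\mu=2/\zeta$. For $t\ge T^*$, the optimal cost is the constant $F(\rho^*)$, while the closed-loop cost is non-increasing. So (3.4) holds for all $t$.

The parallelogram identity reads

$$\|\rho-\rho^{opt}\|_2^2=2\|\rho\|_2^2+2\|\rho^{opt}\|_2^2-4\Big\|\frac{\rho+\rho^{opt}}2\Big\|_2^2.\tag{5.13}$$

The midpoint trajectory is admissible, so its norm is at least $\|\rho^{opt}\|_2$. By (3.4), $\|\rho\|_2^2\le\|\rho^{opt}\|_2^2+2\Delta$. This proves (3.5). ◁

**Proof of Theorem 3.4:** (a) Let $\Pi(r)=Q_{\max}^{-1}\int_0^rQ(s)ds$, which is non-decreasing and 1-Lipschitz. Put

$$d=(\Pi(b)-\Pi(a))^+,\qquad Y=\langle\min(d,kd^2)\rangle.$$

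Since $d\le(b-a)^+$, inequality (5.5) with $F(r)=(r-\rho^*)^2$ gives

$$y(t)^2+2Q_{\max}\int_s^tY\,d\tau\le y(s)^2.\tag{5.14}$$

We bound $Y$ from below at a fixed time. Let $u=\Pi(\rho)$ and $\bar u=\int u\,dx$. Let $u_\pm(x)=\zeta^{-1}\int_0^\zeta u(x\pm s)ds$. Both $u_+$ and $u_-$ have mean $\bar u$, and so

$$|u_\pm-\bar u|\le\int(u_\pm')^+dx=\frac1\zeta\int\big(u(x+\zeta)-u(x)\big)^+dx\le\langle d\rangle.$$

For the last inequality, split the increment at $x+s$ and average over $s\in(0,\zeta)$. It follows that

$$|u-\bar u|\le\langle d\rangle+\max\big((u-u_-)^+,(u_+-u)^+\big).$$

By Jensen's inequality, each function inside the maximum has squared $L^2$ norm at most $\frac\zeta2\langle d^2\rangle$. Therefore

$$\|u-\bar u\|_2\le\langle d\rangle+\sqrt{\zeta\langle d^2\rangle}.$$

Separate the cases $kd\ge1$ and $kd<1$, and use $d\le R$ and the Cauchy-Schwarz inequality. This gives

$$\langle d^2\rangle\le\Big(R+\frac1k\Big)Y,\qquad \langle d\rangle\le Y+\sqrt{\frac{2Y}{k\zeta}}.$$

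Hence $\|u-\bar u\|_2\le Y+C\sqrt{\varepsilon Y}$.

Since $Q$ is concave and non-negative, its mean between $\rho^*$ and any other level is at least $Q(\rho^*)/2$. Thus

$$\frac{Q(\rho^*)}{2Q_{\max}}\,y^2\le\int(\Pi(\rho)-\Pi(\rho^*))(\rho-\rho^*)dx=\int(u-\bar u)(\rho-\rho^*)dx\le y\,\|u-\bar u\|_2.$$

Combining the last two estimates, we get $Y\ge c'\min(y,y^2/\varepsilon)$, where $c'>0$ depends only on $f$, $R$ and $\rho^*$.

The function $y$ is continuous and non-increasing. By (5.14), wherever $y>0$ its upper right Dini derivative satisfies

$$D^+y\le-c\min(1,y/\varepsilon),\qquad c=c'Q_{\max}.$$

Since $y\le R$, this gives (3.6). It also shows that $y$ decreases at rate at least $c$ as long as $y\ge\varepsilon$. Hence $y(T_1)\le\varepsilon$, and (3.7) follows. Under (N1), estimate (3.4) gives $y(T^*)^2\le2\Delta$.

(b) Let $G=M-\rho^*x$ and $\bar G(t)=\int G(t,x)dx$. Then $G[0]=G_0$, $\operatorname{osc}G[t]\le y(t)$, and

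$$\Lambda(t)=tQ(\rho^*)+\bar G(t)-\bar G(0).$$

For an admissible trajectory, (5.4) gives $\max G[t]\ge\max G_0-tQ(\rho^*)$. Therefore $\Lambda(t)\ge\Lambda^*-y(t)$, which proves the first assertion.

Since $G$ is non-increasing in time,

$$\min G[T^*]\le\min G_0=\max G_0-T^*Q(\rho^*).$$

Hence $\Lambda(T^*)\le\Lambda^*+y(T^*)$. Under (N1), $y(T^*)\le\sqrt{2\Delta}$. The interval $[T^*,T_1]$ adds at most $Q_{\max}\sqrt{2\Delta}/c$ to $\Lambda$.

Finally, $\int(\rho(x+s)-\rho(x))^+dx\le y$ for every $s$. By (2.3), $\int(1-Z_{\varphi_1}\rho)dx\le\min(1,ky)$. Thus

$$\Lambda'\le\operatorname{Lip}(Q)\,y+Q_{\max}\min(1,ky).$$

By (3.7), the integral of the right side over $[T_1,\infty)$ is at most $C\varepsilon^2+C\varepsilon(1+(\ln(k\varepsilon))^+)$. For $\varepsilon\le1$, this proves (3.8). ◁

**Proof of Theorem 3.5:** We estimate the quantity $D$ of Lemma 5.2 for $T=T^*$. (If $T^*=0$, the solution is constant and there is nothing to prove.) Let $L$ be the Lipschitz constant of $f$.

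Under (N2), since $\varphi_2(a,b)\le f(b)$,

$$v(x)-f(\rho(x))\le\frac{2L}\zeta\int_0^\zeta(\rho(x)-\rho(x+s))^+ds.$$

Under (N3), on the cell $[x_i,x_{i+1})$, which has mass $\rho^*/N$, we have $v\le f(\rho_i)+L(\rho_i-\rho_{i+1})^+$. In both cases,

$$\int(q-Q(\rho))^+dx\le\frac{2RL}\mu\langle(a-b)^+\rangle=\frac{2RL}\mu\langle(b-a)^+\rangle.$$

Apply (5.5) with $F''=1/(Q+\theta)$, where $\theta>0$. By (3.2) and (5.11), the total decrease of this cost is at most $R^2/Q_{\max}$. Letting $\theta\downarrow0$, we get

$$\int_0^{T^*}\langle\sigma(k(b-a))(b-a)\rangle dt\le\frac{R^2}{Q_{\max}}.$$

Using $(1-\sigma(ks))s^+\le1/(4k)$ and (5.12), we conclude that

$$D\le\frac{2RL}\mu\Big(\frac{R^2}{Q_{\max}}+\frac{\mu T^*}{4k}\Big)\le C\Big(\frac1\mu+\frac1k\Big)\le C\varepsilon.$$

Thus $\kappa\le C\sqrt\varepsilon$. For $t\le T^*$, the upper bound on the cost now follows from (5.8), (5.10) and (5.12). By (3.2), (5.3) and Lemma 5.1(d),

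$$\int F(\rho[t])dx\ge V_F(t)-\tfrac12\|F''\|\,\kappa\,TV(\rho_0),\tag{5.15}$$

which is the lower bound.

Since $Q$ is concave, the midpoint of $(\rho,q)$ and $(\rho^{opt},q^{opt})$ violates (2.2) by a total amount at most $D/2$. So the midpoint also satisfies (5.15), and (5.13) gives the $L^2$ estimate.

For $t\ge T^*$, both estimates follow from $\rho^{opt}[t]\equiv\rho^*$, Jensen's inequality and the monotonicity in Lemma 5.4. ◁

**Proof of Proposition 3.1:** We use the sampling argument for the Turán problem (see [26]). Let $W(s)=-\int_s^\zeta w(\xi)d\xi$ on $[0,\zeta]$ and $W=0$ on $[\zeta,1/2]$. Extend $W$ as an even 1-periodic function. It is continuous, and $W(0)=|f'(\rho^*)|$. Denote its Fourier coefficients by $\hat W_j$.

The mode $e^{2\pi ijx}$ of the linearized equation has decay rate

$$\lambda_j=-2\pi j\rho^*\int_0^\zeta w(s)\sin(2\pi js)ds=2\pi^2j^2\rho^*\hat W_j.$$

If some $\lambda_j$ is negative, there is nothing to prove. Otherwise $\hat W_j\ge0$ for $j\ne0$, and the Fourier series of $W$ converges absolutely by Fejér's theorem.

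Let $m=\lfloor1/\zeta\rfloor\ge2$. Since $W(l/m)=0$ for $l=1,\dots,m-1$,

$$W(0)=\sum_{l=0}^{m-1}W(l/m)e^{-2\pi il/m}=m\sum_{j\equiv1\ (\mathrm{mod}\ m)}\hat W_j\ge m\hat W_1.$$

Hence $\lambda_1\le2\pi^2\rho^*|f'(\rho^*)|/m$. ◁

## 6. Concluding Remarks

On a ring-road with a concave fundamental diagram, knowledge of the whole density profile brings no asymptotic advantage over short-range nudging. One static law is asymptotically optimal for all convex costs, for the settling time and for the travelled distance.

The scope of this conclusion should be kept in mind. It is proved for the laws (N1)–(N3), and not for the product law (1.1). All vehicles are controlled, and the gain must be large compared with $1/\zeta$. The model is of first order, so accelerations are not constrained. Concavity of $Q$ is used both in Lemma 5.2 and in the construction of $\rho^{opt}$. It remains open whether an optimum common to all convex costs persists under acceleration limits, at bottlenecks, or on two-dimensional lane-free roads.

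## References

[1] F. Andreu, J. M. Mazón, J. D. Rossi and J. Toledo, "A nonlocal $p$-Laplacian evolution equation with Neumann boundary conditions", *J. Math. Pures Appl.*, 90, 2008, 201–227.

[2] U. Bauer, A. Munk, H. Sieling and M. Wardetzky, "Persistence barcodes versus Kolmogorov signatures: detecting modes of one-dimensional signals", arXiv:1404.1214.

[3] S. Blandin and P. Goatin, "Well-posedness of a conservation law with non-local flux arising in traffic flow modeling", *Numer. Math.*, 132, 2016, 217–241.

[4] B. Block and S. Stockar, "Optimal finite-horizon LQR control for traffic flow via variable speed limits", arXiv:2606.03632.

[5] M. Bonforte and A. Figalli, "Total variation flow and sign fast diffusion in one dimension", *J. Differential Equations*, 252, 2012, 4455–4480.

[6] G. Como, E. Lovisari and K. Savla, "Convexity and robustness of dynamic traffic assignment and freeway network control", *Transp. Res. B*, 91, 2016, 446–465.

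[7] C. F. Daganzo, "A variational formulation of kinematic waves: basic theory and complex boundary conditions", *Transp. Res. B*, 39, 2005, 187–196.

[8] M. L. Delle Monache, B. Piccoli and F. Rossi, "Traffic regulation via controlled speed limit", *SIAM J. Control Optim.*, 55, 2017, 2936–2958.

[9] Q. Du, Z. Huang and P. G. LeFloch, "Nonlocal conservation laws. A new class of monotonicity-preserving models", *SIAM J. Numer. Anal.*, 55, 2017, 2465–2489.

[10] J. Friedrich, S. Göttlich and M. Herty, "Lyapunov stabilization for nonlocal traffic flow models", arXiv:2209.05256.

[11] J. Friedrich, O. Kolb and S. Göttlich, "A Godunov type scheme for a class of LWR traffic flow models with non-local flux", *Netw. Heterog. Media*, 13, 2018, 531–547.

[12] A. M. Garsia and E. Rodemich, "Monotonicity of certain functionals under rearrangement", *Ann. Inst. Fourier*, 24, 1974, 67–116.

[13] B. K. P. Horn and L. Wang, "Wave equation of suppressed traffic flow instabilities", *IEEE Trans. Intell. Transp. Syst.*, 19, 2018, 2955–2964.

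[14] K. Huang and Q. Du, "Stability of a nonlocal traffic flow model for connected vehicles", *SIAM J. Appl. Math.*, 82, 2022, 221–243.

[15] I. Karafyllis and M. Papageorgiou, "Feedback control of scalar conservation laws with application to density control in freeways by means of variable speed limits", *Automatica*, 105, 2019, 228–236.

[16] I. Karafyllis, D. Theodosis and M. Papageorgiou, "Analysis and control of a non-local PDE traffic flow model", arXiv:2003.02826.

[17] C. Kirisits, O. Scherzer and E. Setterqvist, "Invariant $\varphi$-minimal sets and total variation denoising on graphs", arXiv:1807.10514.

[18] S. N. Kruzhkov, "First order quasilinear equations in several independent variables", *Math. USSR-Sb.*, 10, 1970, 217–243.

[19] Y. Lee, "Traffic flow models with looking ahead-behind dynamics", arXiv:1903.08328.

[20] M. J. Lighthill and G. B. Whitham, "On kinematic waves II: a theory of traffic flow on long crowded roads", *Proc. Roy. Soc. A*, 229, 1955, 317–345.

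[21] R. M. Łochowski, "On a generalisation of the Hahn-Jordan decomposition for real càdlàg functions", *Colloq. Math.*, 132, 2013, 121–138.

[22] M. Papageorgiou, K.-S. Mountakis, I. Karafyllis, I. Papamichail and Y. Wang, "Lane-free artificial-fluid concept for vehicular traffic", *Proc. IEEE*, 109, 2021, 114–121.

[23] P. I. Richards, "Shock waves on the highway", *Oper. Res.*, 4, 1956, 42–51.

[24] E. Sandier and S. Serfaty, "Gamma-convergence of gradient flows with applications to Ginzburg-Landau", *Comm. Pure Appl. Math.*, 57, 2004, 1627–1672.

[25] M. Schmitt, C. Ramesh and J. Lygeros, "Sufficient optimality conditions for distributed, non-predictive ramp metering in the monotonic cell transmission model", arXiv:1611.06766.

[26] S. B. Stechkin, "An extremal problem for trigonometric series with nonnegative coefficients", *Acta Math. Acad. Sci. Hungar.*, 23, 1972, 289–291.

## Appendix

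**Proof of Theorem 2.2:** In this proof, constants may depend on $f$, $R$, $\zeta$ and $k$. Let $z=Z_\varphi\rho$ and $\tilde z=Z_\varphi\tilde\rho$. Since $\varphi$ is bounded and Lipschitz, (2.3) and (2.5) give

$$\|z\|_\infty+\|z_x\|_\infty\le C,\qquad \|z-\tilde z\|_\infty+\|z_x-\tilde z_x\|_1\le C\|\rho-\tilde\rho\|_1.\tag{A.1}$$

For Lipschitz $\rho$ they also give

$$\|z_{xx}\|_j\le C\|\rho_x\|_j,\qquad j=1,\infty.\tag{A.2}$$

*Existence.* Extend $H$ and $\varphi$ by projecting their arguments onto $[0,R]$. Then mollify $H$, $\varphi$ and $\rho_0$ at scale $\delta>0$. This preserves the sign of $H$, the monotonicity of $\varphi$, and the bounds and Lipschitz constants. With these data, consider

$$\rho_t+(H(\rho)z)_x=\delta\rho_{xx}.$$

The flux is a bounded and globally Lipschitz map on the continuous periodic functions. Duhamel's formula therefore gives a global solution, which is smooth by parabolic regularity.

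By (2.5) and the monotonicity of $\varphi$, we have $z_x\ge0$ at a spatial maximum of $\rho$ and $z_x\le0$ at a spatial minimum. Since $H\ge0$, the maximum of $\rho$ is non-increasing and the minimum is non-decreasing.

The derivative $g=\rho_x$ solves

$$g_t+(zH'(\rho)g)_x+H'(\rho)z_xg+H(\rho)z_{xx}=\delta g_{xx}.\tag{A.3}$$

By (A.1) and (A.2), $\frac d{dt}\|g\|_1\le C\|g\|_1$. Hence $TV(\rho[t])\le e^{Ct}TV(\rho_0)$, uniformly in $\delta$. On bounded time intervals, $\rho_t$ is the $x$-derivative of a function that is bounded in $L^1$. By the Aubin-Lions-Simon lemma, a subsequence converges in $C([0,T];L^1)$ for every $T$ as $\delta\to0$.

By (A.1), $z$ converges uniformly and $z_x$ converges in $L^1$. The functions $p$ and $\psi$ converge uniformly when normalized by $p(r)=\int_0^rF''H\,ds$. The viscous entropy inequalities therefore pass to the limit and give (2.6).

For (N2) with positive Lipschitz data, we may take the approximations of $H$ equal to the identity on $[\min\rho_0,R]$. Then (A.3) becomes

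$$g_t+zg_x+2z_xg+\rho z_{xx}=\delta g_{xx}.$$

The maximum principle and (A.1), (A.2) give $\|g[t]\|_\infty\le e^{Ct}\|\rho_0'\|_\infty$, and this bound survives the limit.

*Uniqueness.* Let $K(a,b)=\operatorname{sgn}(a-b)(H(a)-H(b))$, which is Lipschitz in each variable. Approximating $|\cdot-r|$ in (2.6) gives

$$|\rho-r|_t+(zK(\rho,r))_x+\operatorname{sgn}(\rho-r)H(r)z_x\le0.$$

Let $\rho$ and $\tilde\rho$ be two entropy solutions. Apply Kruzhkov's doubling of variables [18] to $\rho=\rho(t,x)$ and $\tilde\rho=\tilde\rho(t,\xi)$, with a periodic mollifier $\theta_h(x-\xi)$. After the doubling in time is removed, we obtain

$$\frac d{dt}\iint|\rho-\tilde\rho|\theta_h\le\iint(z(x)-\tilde z(\xi))K(\rho,\tilde\rho)\theta_h'+\iint\big|H(\tilde\rho)z_x(x)-H(\rho)\tilde z_\xi(\xi)\big|\theta_h.$$

As $h\to0$, the last integral has limit at most $C\|\rho-\tilde\rho\|_1$, by (A.1).

In the first integral on the right, write $z(x)-\tilde z(\xi)=(z(x)-z(\xi))+(z(\xi)-\tilde z(\xi))$. The first part contributes at most $C\iint|\rho-\tilde\rho|\,|x-\xi|\,|\theta_h'|$, whose limit is at most $C\|\rho-\tilde\rho\|_1$. After integration by parts in $x$, the second part contributes at most $C\|z-\tilde z\|_\infty TV(\rho[t])$. Hence

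$$\frac d{dt}\|\rho-\tilde\rho\|_1\le C(1+TV(\rho[t]))\|\rho-\tilde\rho\|_1,$$

and Gronwall's lemma gives uniqueness.

*The microscopic law.* Extend $\varphi_2$ by projection as above. The right side of (N3) is locally Lipschitz while the gaps are positive, and

$$\dot\rho_i=-\frac{N\rho_i^2}{\rho^*}\big(\varphi_2(\rho_i,\rho_{i+1})-\varphi_2(\rho_{i-1},\rho_i)\big).$$

By the monotonicity of $\varphi_2$, the right side is non-positive when $\rho_i$ is maximal and non-negative when $\rho_i$ is minimal. The densities therefore stay in their initial range, and the solution is global. The proof is complete. ◁
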